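# Global structure of the spike branch in the Lugiato–Lefever equation with anomalous dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright localized states of the Lugiato–Lefever equation are studied for every detuning $\theta>2$, with no assumption of weak damping or small amplitude. Between the Belyakov–Devaney transition and the fold of the homogeneous state, the stationary problem has an exact cooperative structure. It is used to prove that the spike born at the fold exists on this whole interval, is unique in a spectrally defined class, and is nondegenerate and unstable. The equispaced arrays on the lower branches of foliated snaking are obtained for all periods above an explicit threshold. Near the transition, bound states of these spikes exist only on its oscillatory side, and the divergence of their spacing is determined with an explicit leading coefficient.

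## I. Introduction

Light circulating in a driven Kerr resonator can form localized pulses whose spectra are frequency combs. For anomalous dispersion the standard model is the Lugiato–Lefever (LL) equation
$$A_t=-(1+i\theta)A+iA_{xx}+i|A|^2A+\rho ,\tag{1}$$
with detuning $\theta$ and pump $\rho>0$.

Parra-Rivas, Gomila, Gelens and Knobloch [1] described the bifurcations of these pulses for $\theta>2$, using formal expansions and numerical continuation at $\theta=2.5$; see also [2,3]. In their picture a spike emerges from the fold $\rho=\rho_b$ of the homogeneous state, and equispaced arrays of spikes are organized in foliated snaking. The clumped states inherited from homoclinic snaking break up at the Belyakov–Devaney (BD) transition $\rho=\rho_{\rm BD}<\rho_b$. They also conjectured that two-pulse branches fold at some $\rho>\rho_{\rm BD}$ before ending at $\rho_{\rm BD}$. Verschueren and Champneys [4] later gave a formal Shilnikov analysis of the break-up under generic hypotheses.

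The rigorous results on bright pulses of (1) known to us are perturbative. Godey [5] constructed small pulses near local bifurcations, including $\rho_b$. Large pulses [6,7], and stable multi-pulses on a bi-focus background [8], have been obtained for weak damping, which corresponds to $\theta\to\infty$. Mandel and Reichel [9] found global continua of periodic solutions, but without control of their profiles far from the homogeneous states.

Here we prove the following for **every** $\theta>2$.

1. For every $\rho\in[\rho_{\rm BD},\rho_b)$ there is, up to translation, exactly one localized state with $-\partial_x^2+\theta-|A|^2\ge1$. It is a nondegenerate, unstable spike (Theorem 1).
2. On the same interval, periodic single-peak patterns exist for all periods above an explicit value (Theorem 2).
3. Just below $\rho_{\rm BD}$ the spike forms bound states with any given number of peaks. The smallest spacing is asymptotic to $\pi(\theta-2)^{3/2}[\rho_{\rm BD}(\rho_{\rm BD}-\rho)]^{-1/2}$. No such states exist for $\rho\ge\rho_{\rm BD}$, so the conjectured fold does not occur for these spikes (Theorem 3).

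These statements concern the branch born at $\rho_b$, and not the stable upper branch of [1].

Our model is the theory of $u''''+Pu''+u-u^2=0$ due to Amick and Toland [10] and to Buffoni, Champneys and Toland [11]. That equation is Hamiltonian, whereas the stationary LL equation is not. Moving planes for cooperative systems [12], the passage from nondegeneracy to uniqueness by continuation [13], the index in cones [14] and multi-pulse reduction [15,16] are established tools. The new ingredients are the identities (3) and a nondegeneracy argument based on two phase currents of opposite sign.

Section II exhibits the cooperative structure, and Section III treats the linearization. Section IV analyzes the neighborhood of the fold. The three theorems are proved in Section V and discussed in Section VI. The Appendix contains the multi-pulse reduction.

## II. The stationary problem

Fix $\theta>2$. The bottom homogeneous steady state (HSS) $A_0^b$ has intensity $I=|A_0^b|^2$, where
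$$\rho^2=I\,[1+(\theta-I)^2],\qquad 0<I<I_b=\tfrac13\big(2\theta-\sqrt{\theta^2-3}\big).$$
Here $I_b>1$ and $\rho$ increases with $I$. The value $I=I_b$ gives $\rho_b$, and $I=1$ gives $\rho_{\rm BD}=\sqrt{1+(\theta-1)^2}$. We use $I$ as the parameter.

Put $a=\sqrt I$ and $A=(A_0^b/a)(a+u+iv)$. Write $z=(u,v)$, $r=|z|$ and $U=a+u$, so that $|A|^2=I+2au+r^2$. Stationary solutions satisfy
$$-z''+Mz=\mathcal N(z),\qquad M=\begin{pmatrix}\theta-3I&1\\-1&\theta-I\end{pmatrix},\qquad \mathcal N(z)=(2au+r^2)z+\begin{pmatrix}ar^2\\0\end{pmatrix}.\tag{2}$$
The eigenvalues $\theta-2I\pm\sqrt{I^2-1}$ of $M$ avoid $(-\infty,0]$, so $z=0$ is hyperbolic. The operator $K=(-\partial_x^2+M)^{-1}$ is convolution with $\frac12S^{-1}e^{-S|x|}$, where $S=M^{1/2}$. A *localized state* is a nonzero solution in $C_0(\mathbb R;\mathbb R^2)$, and it decays exponentially. Norms are supremum norms.

For a localized state define
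$$H=-\partial_x^2+\theta-|A|^2,\qquad \lambda=\inf\operatorname{spec}H\quad\text{in }L^2(\mathbb R).$$
We call the state **shallow** if $\lambda\ge1$.

Until Section V C we assume $1\le I<I_b$. Set
$$m=I-\sqrt{I^2-1}\in(0,1],\qquad \mu_-=\theta-I-1/m,\qquad \mu_+=\theta-I-m .$$
Then $m+1/m=2I$ and $0<\mu_-\le\mu_+$, and $\mu_-\to0$ as $I\to I_b$. Equation (2) reads $Hv=u$, $Hu=2Iu-v+ar^2$. With $q=mu-v$ and $f=u-mv$, it follows that
$$(H-1/m)\,v=q/m,\qquad (H-m)\,q=am\,r^2,\qquad (H-1/m)\,f=a\,r^2 .\tag{3}$$
The first two identities can be written as
$$-v''+\mu_-v=q/m+F_1,\qquad -q''+\mu_+q=F_2,\tag{4}$$
where $F_1=(2au+r^2)v$ and $F_2=(2au+r^2)q+amr^2$.

Since $u=(v+q)/m$, the $F_j$ are polynomials in $(v,q)$ with nonnegative coefficients and terms of degree two and three. All four first derivatives are positive in the quadrant $v,q>0$, so (4) is cooperative there. Unless stated otherwise, vector inequalities refer to the components $(v,q)$. Both $K$ and its Dirichlet version on a half-line preserve this order.

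We also need the two phase currents $P_1=uv'-vu'$ and $P_2=Uv'-vu'$. By (2), $P_j'=G_j(z)$, where
$$\begin{aligned}G_1&=2Iuv-r^2+avr^2=avr^2-qf/m,\\ G_2&=a(\theta-I)v-au-r^2=a\mu_-v-aq/m-r^2 .\end{aligned}\tag{5}$$

**Lemma 1.** *A localized state is shallow if and only if $v,q\ge0$. In that case $v,q>0$ and $\lambda>1/m$.*

*Proof.* The essential spectrum of $H$ begins at $\theta-I>1/m$. If $\lambda<\theta-I$, there is a positive ground state $\chi$.

Suppose that $\lambda\ge1\ge m$. Pairing the second identity in (3) with $\chi$ excludes $\lambda=m$. Hence $q=am(H-m)^{-1}r^2>0$. The function $h=v/(q+ma)$ tends to zero at infinity and satisfies
$$\big((q+ma)^2h'\big)'=mG_2 .$$
By (5), $G_2<0$ wherever $v\le0$. So $h$ cannot have a nonpositive minimum, and $v>0$.

Conversely, if $v,q\ge0$, then (4) gives $v,q>0$. Either $\lambda=\theta-I$, or we can pair the first identity in (3) with $\chi$. In both cases $\lambda>1/m\ge1$. ∎

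**Lemma 2.** *After a translation, a shallow state is even and $v',q'<0$ for $x>0$.*

*Proof.* For $x>s$ let $D_s(x)=z(2s-x)-z(x)$, with componentwise negative part $D_s^-$. Monotonicity of $F_j$ gives
$$F_j(z+D_s)-F_j(z)\ge F_j(z-D_s^-)-F_j(z)\ge-C|z|\,|D_s^-| .$$
Applying the Dirichlet inverse on $(s,\infty)$ yields $\|D_s^-\|\le C'\sup_{x>s}|z||D_s^-|$, with $C'$ independent of $s$. Thus $D_s\ge0$ on $(s,\infty)$ as soon as $D_s\ge0$ on the part where $|z|\ge1/(2C')$. In particular this holds for large $s$.

Let $s_*=\inf\{s:D_t\ge0\text{ for all }t\ge s\}$. This is finite because $z>0$ and $z(-\infty)=0$. The function $D_{s_*}$ solves a linear system with positive off-diagonal coupling. If $D_{s_*}\not\equiv0$, the strong maximum principle and Hopf's lemma give $D_{s_*}>0$ on $(s_*,\infty)$ and $D_{s_*}'(s_*)>0$. The criterion above then holds for all $s$ near $s_*$, which contradicts the definition of $s_*$.

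So $z$ is even about $s_*$ and nonincreasing to its right. The strong maximum principle applied to $-z'$ gives strict monotonicity. ∎

From now on shallow states are centered at $0$, and $z_0=(u_0,v_0)$ denotes the peak value.

**Lemma 3.** *For a shallow state, $v/u$ is nondecreasing on $x\ge0$, and*
$$G_1(z_0)\ge0\ge G_2(z_0).$$

*Proof.* Let $R=|A|$. For $x>0$ we have $r',R'<0$ and
$$z'=\frac{r'}r(u,v)+\frac{P_1}{r^2}(-v,u)=\frac{R'}R(U,v)+\frac{P_2}{R^2}(-v,U).$$
Inserting these expressions into $P_j''=\nabla G_j\cdot z'$ gives
$$P_1''-\frac{2r'}{r}P_1'-\Big[\frac{2I(u^2-v^2)}{r^2}+au\Big]P_1=avrr'<0,$$
$$P_2''-\frac{R'}{R}P_2'-\Big[\frac{a((\theta-I)U-v)}{R^2}\Big]P_2=-RR'>0 .$$
Both brackets are positive, since $0<v<u$ and $\theta-I>1$. Hence $P_1$ has no negative minimum and $P_2$ has no positive maximum on $(0,\infty)$. Both vanish at $0$ and at $\infty$, so $P_1\ge0\ge P_2$. The claims follow from $(v/u)'=P_1/u^2$ and $P_j'(0)=G_j(z_0)$. ∎

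Shallow states need not be small. The quantity $\frac12|z'|^2-\frac12(\theta-I)r^2+\frac14(2au+r^2)^2$ has derivative $-P_1$, so it is nonnegative at $x=0$. This gives $|z_0|\ge\sqrt{2(\theta-I)}-2a$. The next upper bound is the key estimate.

**Lemma 4.** *A shallow state satisfies $2(mu+v)<a\mu_+$ everywhere.*

*Proof.* By Lemma 2 it suffices to consider $x=0$. Write $v_0=msu_0$ with $0<s<1$. Then $q_0=m(1-s)u_0$ and $r_0^2=(1+m^2s^2)u_0^2$.

Lemma 3 gives $v\ge(q/q_0)v_0$. Multiply the second equation of (4) by $-q'$ and integrate. Since $F_2$ increases with $v$,
$$\tfrac12\mu_+q_0^2=\int_0^\infty F_2\,|q'|\,dx\ge q_0\int_0^1F_2(\tau v_0,\tau q_0)\,d\tau ,$$
that is,
$$\mu_+\ge\frac{2au_0}{3}\,\frac{3-2s+m^2s^2}{1-s}+\frac{r_0^2}2 .$$
By (5), the inequality $G_1(z_0)\ge0$ says that $ar_0^2\ge u_0(1-s)(1-m^2s)/(ms)$. We also have $(1-m^2s)/m^2\ge1-s$ and
$$\frac Im(3-2s+m^2s^2)-(3-2s+s^2)=\frac{1-m^2}{2}\Big(\frac{3-2s}{m^2}-s^2\Big)\ge0 .$$
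Therefore
$$\frac{a\mu_+}{mu_0}-2(1+s)\ge\frac23\,\frac{3-2s+s^2}{1-s}+\frac{(1-s)^2}{2s}-2(1+s)=\frac{3(1-s)^3-8s^2(1-2s)}{6s(1-s)} .$$
The numerator is positive for $s\ge\frac12$. For $s<\frac12$ it exceeds $\frac38-\frac8{27}>0$. Since $mu_0+v_0=mu_0(1+s)$, the lemma follows. ∎

## III. Linearization

The linearization of (2) about a shallow state is
$$-Y''=BY,\qquad B=D\mathcal N(z)-M=\begin{pmatrix}3U^2+v^2-\theta&2Uv-1\\2Uv+1&U^2+3v^2-\theta\end{pmatrix}.\tag{6}$$
Bounded solutions decay exponentially. In this section we use the components
$$Y_f=Y_u-mY_v,\qquad Y_g=Y_u+mY_v ,$$
and vector inequalities refer to them. In these coordinates the off-diagonal entries of $B$ are
$$b_{fg}=U^2-v^2-I+(1/m-m)Uv>0,\qquad b_{gf}=I+(mU-v)(U+mv)/m>0 .$$
By Lemma 2, the translation mode $Z=-z'$ has $Z_f,Z_g>0$ for $x>0$.

**Lemma 5.** *Let $Y$ be a bounded solution of (6) and let $x_1>0$. If $Y(x_1)\ge0$, then $Y\ge0$ on $[x_1,\infty)$.*

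*Proof.* Let $e$ have $(u,v)$ components $(1,m-\epsilon)$. The vector $(1,m)$ is an eigenvector of $M$ for $\mu_-$, and $(Me)_f=\mu_-e_f$. Hence $e>0$ and $Me>0$ for small $\epsilon>0$. Choose $X$ such that $-Be>0$ for $x\ge X$.

Suppose first that $x_1\ge X$. Let $t\ge0$ be least with $Y+te\ge0$ on $[x_1,\infty)$. If $t>0$, one component vanishes at an interior point, where its second derivative is nonnegative. But $-(Y+te)''=B(Y+te)-tBe$, and that component of the right side is positive there. Hence $t=0$.

If $x_1<X$, let $t\ge0$ be least with $Y+tZ\ge0$ on $[x_1,X]$. By the first case this inequality holds on $[x_1,\infty)$. If $t>0$, some component is positive at $x_1$ and vanishes at a later point. This contradicts the strong maximum principle. ∎

**Proposition 6.** *Every bounded solution of (6) is a multiple of $z'$.*

*Proof.* Suppose that $Y$ is not a multiple of $z'$. Since $B$ is even, we may take $Y$ even or odd. For $x>0$ set $y_f=Y_f/Z_f$ and $y_g=Y_g/Z_g$. Lemma 5, applied to $\pm(Y-cZ)$ with $c$ constant, shows that $\max(y_f,y_g)$ is nonincreasing and $\min(y_f,y_g)$ is nondecreasing.

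If $y_f=y_g$ at one point, then $Y$ is a multiple of $Z$. So, after changing the sign of $Y$ if necessary, $y_f<y_g$ everywhere. There is then a constant $c$ with $y_f\le c\le y_g$ on $(0,\infty)$.

*Odd case.* The Wronskian $Z_gY_g'-Z_g'Y_g$ vanishes at $0$ and at $\infty$. Its derivative is $b_{gf}Z_fZ_g(y_g-y_f)>0$, a contradiction.

*Even case.* For $x>0$ the vector $\hat Y=Y+cz'$ is nonzero and satisfies $\hat Y_f\le0\le\hat Y_g$. It is therefore a nonnegative combination of the vectors $e_\pm$ with $(u,v)$ components $(\pm m,1)$. From (5),
$$\begin{aligned}\nabla G_1\cdot e_+&=(1/m-m)f+a(u^2+3v^2+2muv)>0,\\ \nabla G_1\cdot e_-&=2If+2q+a(u^2+3v^2-2muv)>0,\\ \nabla G_2\cdot e_\pm&=a(\theta-I)-2v\mp m(a+2u)\ge a\mu_+-2(mu+v)>0 .\end{aligned}$$
The last inequality is Lemma 4.

The function $\nabla G_j\cdot Y$ is the derivative of the linearization of $P_j$ in the direction $Y$. This linearized current vanishes at infinity. It also vanishes at $0$, because $z'(0)=Y'(0)=0$. Consequently
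$$0<\int_0^\infty\nabla G_j\cdot\hat Y\,dx=c\int_0^\infty\nabla G_j\cdot z'\,dx=-c\,G_j(z_0),\qquad j=1,2 .$$
Thus $G_1(z_0)$ and $G_2(z_0)$ are nonzero and have the same sign. This contradicts Lemma 3. ∎

The operator $T=K\,D\mathcal N(z)$ is compact on $C_0$. Proposition 6 therefore says that $\mathrm{Id}-T$ is invertible on even functions.

## IV. Weakly nonlinear solutions

A small spike near the fold is known [1,5]. We need to show in addition that it is the only shallow state there.

**Lemma 7.** *For $I<I_b$ sufficiently close to $I_b$ there is exactly one centered shallow state. On even functions, its operator $T$ has exactly one real eigenvalue greater than $1$, and this eigenvalue is simple.*

*Proof.* Write $\mu=\mu_-$. Near $I_b$, both $1-m$ and $\mu_+$ are bounded away from zero, and we use $(f,q)$ as coordinates. By (3),
$$-f''+\mu f=F_3:=(2au+r^2)f+ar^2 .$$
For a shallow state, $f\le r\le Cf$ and $f$ decreases on $x>0$. Hence $af^2\le F_3\le C(f^2+f^3)$. The identity
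$$\tfrac12\mu f(0)^2=\int_0^\infty F_3\,|f'|\,dx\tag{7}$$
then gives $C^{-1}\mu\le f(0)\le C\mu$.

Set $z(x)=\mu\zeta(y)$ with $y=\sqrt\mu\,x$. The components $(\hat f,\hat q)$ of $\zeta$ satisfy
$$\hat f=(1-\partial_y^2)^{-1}\big[\mu^{-2}F_3(\mu\zeta)\big],\qquad \hat q=\mu(\mu_+-\mu\partial_y^2)^{-1}\big[\mu^{-2}F_2(\mu\zeta)\big].\tag{8}$$
The operator $\mu(\mu_+-\mu\partial_y^2)^{-1}$ has norm at most $\mu/\mu_+$. So the right side of (8), together with its $\zeta$-derivative, extends continuously to $\mu=0$. The limit problem is
$$\hat q=0,\qquad -\hat f''+\hat f=c_*\hat f^2,\qquad c_*=\frac{a(3-m^2)}{(1-m^2)^2}\bigg|_{I=I_b}.$$
It has the solution $\hat f_*=\frac{3}{2c_*}\operatorname{sech}^2(y/2)$.

At this solution the derivative of the right side of (8) is block triangular. Its nonzero eigenvalues are those of $(1-\partial_y^2)^{-1}\,3\operatorname{sech}^2(y/2)$. By the Pöschl–Teller formula these are the simple eigenvalues $12/[(j+2)(j+3)]$, $j\ge0$, with eigenfunctions of parity $(-1)^j$. The even ones are $2,\frac35,\dots$.

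The implicit function theorem now gives a locally unique even solution for small $\mu$, with the stated spectral property. It is shallow because $\lambda\ge\theta-I-O(\mu)\to1/m(I_b)>1$.

Conversely, take any shallow states with $\mu\to0$. Then $\zeta$ is bounded and $\|\hat q\|=O(\mu)$, so (7) gives $\hat f(0)\to3/(2c_*)$. Hence $\hat f\to\hat f_*$ locally uniformly, and by monotonicity uniformly. For small $\mu$ these states therefore coincide with the locally unique solution. ∎

## V. Bifurcation structure

### A. The primary branch

Call a nonconstant even solution of (2) with $z\ge0$ *unimodal of period* $\ell$ if it is $\ell$-periodic and $v,q$ are nonincreasing on $[0,\ell/2]$. Centered shallow states are included as the case $\ell=\infty$.

**Lemma 8.** *Let $z_j$ be unimodal, with $I_j\to I\in[1,I_b)$ and $\ell_j\to\infty$, where $\ell_j=\infty$ is allowed. Then a subsequence converges, uniformly on $|x|\le\ell_j/2$, to a shallow state at $I$.*

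*Proof.* The strong maximum principle gives $z_j'<0$ on $(0,\ell_j/2)$. By (4), $-v''+\mu_-v\ge v^3$ and $-q''+\mu_+q\ge q^3$. Multiplying by $-v'$ and $-q'$ and integrating over $(0,\ell_j/2)$ gives $v(0)^2\le2\mu_-$ and $q(0)^2\le2\mu_+$. The equation $z=K\mathcal N(z)$ bounds $\|z_j\|$ away from zero.

Suppose that the decay is not uniform in $j$. By monotonicity and boundedness, a subsequence then approaches a nonzero constant $z_c$ on intervals of unbounded length. This constant solves (4), so $z_c>0$.

In $(v,q)$ coordinates, $B(z_c)$ has positive off-diagonal entries, and
$$B(z_c)z_c=D\mathcal N(z_c)z_c-\mathcal N(z_c)>0 .$$
Its Perron eigenvalue $\beta$ is therefore positive. Let $l>0$ be the corresponding left eigenvector. On the intervals above, $h=-l\cdot z_j'$ is positive and satisfies $-h''\ge\beta h/2$. This is impossible on intervals longer than $\pi\sqrt{2/\beta}$.

So the decay is uniform. The Arzelà–Ascoli theorem gives a nonzero localized limit with $z\ge0$, which is shallow by Lemma 1. ∎

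**Theorem 1.** *Let $\theta>2$ and $\rho_{\rm BD}\le\rho<\rho_b$. Up to translation, Eq. (1) has exactly one shallow localized state $z_I$. It is even, $|A|$ is strictly decreasing in $|x|$, and the kernel of its linearization is spanned by the translation mode. It has a real positive temporal eigenvalue.*

*These states form an analytic curve without folds. The curve starts at $\rho_b$ and continues to an interval below $\rho_{\rm BD}$.*

*Proof.* By Proposition 6 and the analytic implicit function theorem, each centered shallow state has a locally unique even continuation in $I$, also across $I=1$. The continuation remains shallow, since $\lambda>1$ by Lemma 1 and $\lambda$ is continuous. By Lemma 8, the number of centered shallow states is then finite and locally constant on $[1,I_b)$. By Lemma 7 it equals one. Lemma 2 gives the shape.

A real number $\sigma\ge0$ is a temporal eigenvalue if (6) has a nonzero bounded solution when $M$ is replaced by
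$$M_\sigma=M+\sigma\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
For real $k$ we have $\det(k^2+M_\sigma)\ge\det(k^2+M)>0$. Hence
$$T_\sigma=(-\partial_x^2+M_\sigma)^{-1}D\mathcal N(z_I)$$
is a continuous family of compact operators on even functions. Its norm tends to zero as $\sigma\to\infty$, so the Leray–Schauder index of $\mathrm{Id}-T_\sigma$ is $+1$ for large $\sigma$.

At $\sigma=0$ the index is independent of $I$ by Proposition 6, and it equals $-1$ by Lemma 7. Therefore $\mathrm{Id}-T_\sigma$ has a nontrivial kernel for some $\sigma>0$. ∎

This is the branch called $\Gamma_1^u$ in [1].

### B. Foliated snaking

Let $I_m>I_b$ be the intensity of the middle HSS at the same pump, and put
$$k_m^2=2I_m-\theta+\sqrt{I_m^2-1}>0 .$$

**Theorem 2.** *Let $\theta>2$ and $\rho_{\rm BD}\le\rho<\rho_b$. For every $\ell>2\pi/k_m$ there is a unimodal stationary solution of period $\ell$. As $\ell\to\infty$, these solutions converge to $z_I$ uniformly on $|x|\le\ell/2$.*

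*In particular, a ring of length $L$ carries a state of $n$ identical equispaced peaks for every positive integer $n<Lk_m/2\pi$.*

*Proof.* Let $\mathcal C$ be the cone of continuous, even, $\ell$-periodic functions whose components $v,q$ are nonnegative and nonincreasing on $[0,\ell/2]$. The map $K\mathcal N$ is compact and preserves $\mathcal C$. The fixed point $0$ has index $1$ in $\mathcal C$, since $D\mathcal N(0)=0$.

Let $k=2\pi/\ell$, and let $e_0$ have components $v=q=1$. Consider the homotopy
$$-z''+Mz=\mathcal N(z)+t(1+\cos kx)\,e_0,\qquad z\in\mathcal C,\quad t\ge0 .\tag{9}$$
Denote averages by bars. Since $r\ge v+q$, the $q$ equation gives
$$\mu_+\bar q=\overline{F_2}+t\ge am(\bar v+\bar q)^2+t .$$
This bounds $\bar v$, $\bar q$, $t$ and $\overline{F_2}$, and the $v$ equation then bounds $\overline{F_1}$. The periodic Green function is bounded, so $\|z\|$ is bounded. Since (9) has no solution for large $t$, the total index in a large ball of $\mathcal C$ is $0$.

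By (3), a nonzero constant solution in $\mathcal C$ has $\theta-|A|^2>1$. The top HSS has $|A|^2>\frac13(2\theta+\sqrt{\theta^2-3})>\theta-1$. So the only candidate is the middle HSS $z_m$.

Suppose that $z_m\in\mathcal C$. The Perron eigenvalue of $B(z_m)$ is $k_m^2$; let $l>0$ be its left eigenvector, and fix $\beta\in(k^2,k_m^2)$. For a solution of (9) near $z_m$, the function $h=-l\cdot z'$ is nonnegative on $[0,\ell/2]$, vanishes at both ends, and satisfies
$$-h''\ge\beta h+tk\,(l\cdot e_0)\sin kx .$$
Testing with $\sin kx$ forces $h=0$ and $t=0$. Thus $z_m$ is isolated and has index $0$.

Additivity of the index now yields a nonconstant fixed point. The convergence follows from Lemma 8 and Theorem 1. ∎

### C. Collapse of homoclinic snaking

For $I<1$ the spatial eigenvalues are $\pm\kappa\pm i\omega$, where
$$\kappa^2-\omega^2=\theta-2I,\qquad 2\kappa\omega=\sqrt{1-I^2}.$$
Let $\kappa_0=\sqrt{\theta-2}$, and let $z_I$ denote the branch of Theorem 1, continued past $I=1$. For centers $\xi_1<\dots<\xi_N$ write
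$$W=\sum_{j}z_I(\cdot-\xi_j),\qquad \Delta_j=\xi_{j+1}-\xi_j,\qquad D=\min_j\Delta_j .$$

**Theorem 3.** *Let $\theta>2$ and $N\ge2$. There are constants $\epsilon,D_0,C>0$ and a continuous function $\delta(I)$ on $[1-\epsilon,1]$ such that the following hold with $d_k=k\pi/\omega-\delta(I)$.*

*(a) For every $I\in(1-\epsilon,1)$ and every integer $k\ge1$, there is an even shallow localized state $z$ with*
$$\|z-W\|\le Ce^{-\kappa_0d_k/2},\qquad |\Delta_j-d_k|\le e^{-\kappa_0d_k/2}\quad(1\le j<N).$$

*(b) Let $|I-1|<\epsilon$, and let $z$ be a localized state with $\|z-W\|<\epsilon$ and $D\ge D_0$. Then $I<1$. After an $O(\epsilon)$ adjustment of the centers, $|D-d_k|\le e^{-\kappa_0D/2}$ for some $k\ge1$.*

*(c) For fixed $k$, as $\rho\uparrow\rho_{\rm BD}$,*
$$d_k=\frac{k\pi(\theta-2)^{3/2}}{\sqrt{\rho_{\rm BD}(\rho_{\rm BD}-\rho)}}-\delta(1)+o(1).$$

*Proof.* For $1-\epsilon\le I<1$ and large $D$, the Appendix reduces (2) near $W$ to $N$ equations $E_j=0$. The $E_j$ are continuous in the centers and satisfy
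$$-(E_1+\dots+E_j)=\gamma\,e^{-\kappa\Delta_j}\,\frac{\sin\omega(\Delta_j+\delta)}{\omega}+O\big(De^{-1.8\kappa_0D}\big),\qquad 1\le j<N .\tag{10}$$
The error is uniform in $I$, and $\gamma\ge\gamma_*>0$. We take $\epsilon$ so small that $|\kappa-\kappa_0|\le0.05\kappa_0$.

(a) For symmetric centers, $E_{N+1-j}=-E_j$. It therefore suffices to make (10) vanish for $j\le n=\lfloor N/2\rfloor$, with unknowns $\Delta_1,\dots,\Delta_n$. All $d_k$ are large when $\epsilon$ is small.

Consider the cube $|\Delta_j-d_k|\le e^{-\kappa_0d_k/2}$. On its two $j$th faces the leading term in (10) has opposite signs and modulus at least $C^{-1}e^{-1.55\kappa_0d_k}$. It dominates the error there, so the Poincaré–Miranda theorem gives a solution.

By the IMS localization formula, $\lambda(z)\ge\lambda(z_I)-o(1)$ as $D\to\infty$ and $\|z-W\|\to0$. Since $\lambda(z_I)>1$ at $I=1$, the solution is shallow.

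(b) The same localization argument shows that $z$ is shallow. It has more than one peak, so Theorem 1 excludes $I\ge1$. For $I<1$, apply (10) at the smallest gap. This gives
$$\frac{|\sin\omega(D+\delta)|}{\omega}\le CDe^{-0.75\kappa_0D}.$$
Hence $D$ lies within $e^{-\kappa_0D/2}$ of some $d_k$. The values $k\le0$ are excluded because $D$ is large.

(c) Up to relative errors $O(1-I)$,
$$\omega^2=\frac{1-I}{2(\theta-2)},\qquad \rho_{\rm BD}-\rho=\frac{(\theta-2)^2(1-I)}{2\rho_{\rm BD}} .$$
Eliminating $1-I$ gives the formula. ∎

The number of shallow localized states, up to translation, thus changes from infinity to one exactly at $\rho_{\rm BD}$. A branch of widely separated copies of $z_I$ cannot even reach $\rho_{\rm BD}$, and so it cannot fold beyond that value.

## VI. Conclusions

For every $\theta>2$, the spike created at the fold of the homogeneous state continues to the BD transition and past it, without folds or loss of nondegeneracy. Equispaced arrays exist throughout $[\rho_{\rm BD},\rho_b)$. Bound states disappear at $\rho_{\rm BD}$, with a smallest spacing asymptotic to half the wavelength $2\pi/\omega$ of the tails. This establishes, for the lower branches and for all $\theta>2$, the scenario found numerically in [1] at $\theta=2.5$.

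The stable upper spike is not shallow for $\rho\ge\rho_{\rm BD}$, since by Theorem 1 the only shallow state there is unstable. We have not treated that spike, the fold at which it joins the lower branch, or the 2:1 resonances of foliated snaking. The conjecture of [1] is accordingly disproved only for pairs of lower spikes. Uniqueness of the periodic states in Theorem 2 also remains open.

## Appendix: Reduction near the BD transition

Let $I\in[1-\epsilon,1]$, $z=z_I$ and $\alpha=0.9\kappa_0$. Brackets denote the $L^2$ pairing.

### A. The adjoint mode

For small $\epsilon$, the operator $-\partial_x^2+M-D\mathcal N(z)$ is Fredholm of index zero on each parity class, and its kernel is spanned by $z'$. The adjoint kernel is therefore spanned by an odd function $\psi$, which can be chosen continuously in $I$. Hyperbolicity gives $|z|+|z'|+|\psi|\le Ce^{-\alpha|x|}$, uniformly in $I$.

At $I=1$, write $\psi$ in the coordinates dual to $(v,q)$, and let $K_+$ be the Dirichlet version of $K$ on $(0,\infty)$. Then
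$$\psi=K_+^TD\mathcal N^T\psi,\qquad Z=K_+D\mathcal N\,Z,\qquad Z=-z'>0 .$$
All entries of the integral kernel of $K_+^TD\mathcal N^T$ are strictly positive. Hence $|\psi|\le K_+^TD\mathcal N^T|\psi|$ componentwise. Pairing with $D\mathcal N\,Z>0$ gives the same number on both sides, so equality holds.

It follows that both components of $\psi$ have one common strict sign on $(0,\infty)$, which we take to be positive. In particular $\langle\psi,z'\rangle\ne0$, and this persists for $I$ near $1$.

### B. The reduced equations

In this subsection a subscript $j$ on $z$ or $\psi$ denotes translation by $\xi_j$. Put $\mathcal F(w)=-w''+Mw-\mathcal N(w)$. We solve
$$\mathcal F(W+h)=\sum_jc_jz_j',\qquad \langle\psi_j,h\rangle=0\quad(1\le j\le N).\tag{11}$$
After applying $K$, the linear part in $(h,c)$ is Fredholm of index zero on $C_0\times\mathbb R^N$.

Its inverse is bounded uniformly for large $D$. Otherwise, there is a sequence with $D\to\infty$ and $\|h\|+|c|=1$ whose images tend to zero. Near each center, a subsequence converges locally to a bounded solution of
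$$-h''-Bh=c_jz',\qquad \langle\psi,h\rangle=0 .$$
Pairing with $\psi$ gives $c_j=0$. Then $h$ is a multiple of $z'$, and hence $h=0$. Consequently $D\mathcal N(W)h\to0$ uniformly, so $\|h\|\to0$. This is a contradiction.

The residual $\mathcal R=\mathcal N(W)-\sum_j\mathcal N(z_j)$ is $O(e^{-\alpha D})$. The contraction principle gives a unique small solution of (11), with $\|h\|+|c|\le Ce^{-\alpha D}$. It depends continuously on the centers, and $h$ is even when the centers are symmetric.

Define $E_j=\langle\psi_j,\mathcal F(W+h)\rangle$. The matrix $\langle\psi_j,z_i'\rangle$ is close to $\langle\psi,z'\rangle\,\mathrm{Id}$. Thus $W+h$ solves (2) exactly when all $E_j$ vanish. Every localized state sufficiently near such a sum arises in this way, because the implicit function theorem adjusts the centers so that $\langle\psi_j,h\rangle=0$.

The adjoint equation gives
$$E_j=\big\langle\psi_j,\,(D\mathcal N(z_j)-D\mathcal N(W))h-\mathcal R\big\rangle+O(\|h\|^2).$$
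The term containing $h$ is $O(De^{-2\alpha D})$. Expanding the cubic polynomial $\mathcal N$ shows that $\mathcal R-D\mathcal N(z_j)\sum_{i\ne j}z_i$ is bounded by a constant times
$$|z_j|\sum_{i\ne j}|z_i|^2+\sum_{i<i',\ i,i'\ne j}|z_i||z_{i'}| .$$
Its pairing with $\psi_j$ is also $O(De^{-2\alpha D})$. The terms $D\mathcal N(z_j)z_i$ with $|i-j|\ge2$ obey the same bound. Hence
$$E_j=\Phi(\Delta_{j-1})-\Phi(\Delta_j)+O(De^{-2\alpha D}),\qquad \Phi(\Delta)=\langle\psi,D\mathcal N(z)\,z(\cdot-\Delta)\rangle .\tag{12}$$
Here we used that $\Phi$ is odd, and the terms with $\Delta_0$ and $\Delta_N$ are omitted.

### C. The interaction function

Inserting $z=K\mathcal N(z)$ gives
$$\Phi(\Delta)=\iint\big(D\mathcal N(z(x))^T\psi(x)\big)\cdot\tfrac12S^{-1}e^{-S|\Delta+y-x|}\,\mathcal N(z(y))\,dx\,dy .$$
The two outer factors are $O(e^{-2\alpha|x|})$ and $O(e^{-2\alpha|y|})$. Removing the absolute value changes the integrand only where $x-y>\Delta$. Since $\kappa<2\alpha$, the resulting error is $O(\Delta e^{-2\alpha\Delta})$. Thus
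$$\Phi(\Delta)=b\cdot e^{-S\Delta}p+O(\Delta e^{-2\alpha\Delta}),$$
$$b=\int e^{S^Tx}D\mathcal N(z)^T\psi\,dx,\qquad p=\tfrac12S^{-1}\!\int e^{-Sy}\mathcal N(z)\,dy .$$

Let $J=M-(\theta-2I)$. Then $J^2=I^2-1$ and $S=\kappa+J/(2\kappa)$, so
$$b\cdot e^{-S\Delta}p=e^{-\kappa\Delta}\Big(\gamma_0\cos\omega\Delta+\gamma_1\frac{\sin\omega\Delta}\omega\Big),\qquad \gamma_0=b\cdot p,\quad \gamma_1=-\frac{b\cdot Jp}{2\kappa}.$$
Both coefficients are continuous up to $I=1$.

At $I=1$ we have $J=-e_1e_2^T$, where $e_1=(1,1)$ and $e_2=(1,-1)$ in $(u,v)$ coordinates. Moreover $Se_1=\kappa e_1$, $S^Te_2=\kappa e_2$ and $e_2\cdot z=q$. Therefore $\gamma_1=(b\cdot e_1)(e_2\cdot p)/(2\kappa)$, with
$$b\cdot e_1=2\int_0^\infty\sinh(\kappa x)\,\psi\cdot D\mathcal N(z)e_1\,dx>0,\qquad e_2\cdot p=\frac1{2\kappa}\int e^{-\kappa y}F_2\,dy>0 .$$
The first sign follows from the positivity of $\psi$, because $e_1$ has components $(v,q)=(1,0)$.

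So $\gamma_1>0$ for $I$ near $1$. Set
$$\gamma=(\gamma_1^2+\omega^2\gamma_0^2)^{1/2},\qquad \delta=\omega^{-1}\arctan(\omega\gamma_0/\gamma_1),\qquad \delta(1)=\gamma_0/\gamma_1 .$$
Summing (12) then gives (10).

## References

1. P. Parra-Rivas, D. Gomila, L. Gelens and E. Knobloch, Phys. Rev. E **97**, 042204 (2018); arXiv:1801.04796.
2. P. Parra-Rivas, E. Knobloch, L. Gelens and D. Gomila, *Origin, bifurcation structure and stability of localized states in Kerr dispersive optical cavities*, arXiv:2010.03375.
3. I. V. Barashenkov and Yu. S. Smirnov, Phys. Rev. E **54**, 5707 (1996).
4. N. Verschueren and A. Champneys, *Dissecting the snake*, arXiv:1809.07847.
5. C. Godey, *A bifurcation analysis for the Lugiato–Lefever equation*, arXiv:1607.02862.
6. J. Gärtner, R. Mandel and W. Reichel, *The Lugiato–Lefever equation with nonlinear damping caused by two photon absorption*, arXiv:1811.12200.
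7. L. Bengel, Z. Angew. Math. Phys. **75**, 130 (2024).
8. L. Bengel and B. de Rijk, *Existence and stability of soliton-based frequency combs in the Lugiato–Lefever equation*, arXiv:2502.03189.
9. R. Mandel and W. Reichel, *A priori bounds and global bifurcation results for frequency combs modeled by the Lugiato–Lefever equation*, arXiv:1603.02206.
10. C. J. Amick and J. F. Toland, Eur. J. Appl. Math. **3**, 97 (1992).
11. B. Buffoni, A. R. Champneys and J. F. Toland, J. Dynam. Differential Equations **8**, 221 (1996).
12. J. Busca and B. Sirakov, J. Differential Equations **163**, 41 (2000).
13. R. L. Frank and E. Lenzmann, Acta Math. **210**, 261 (2013).
14. H. Amann, SIAM Rev. **18**, 620 (1976).
15. X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).
16. J. Härterich, Physica D **112**, 187 (1998).
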